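\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\acal}{\mathcal A}
\newcommand{\ecal}{\mathcal E}
\newcommand{\gcal}{\mathcal G}
\newcommand{\hcal}{\mathcal H}
\newcommand{\lcal}{\mathcal L}
\newcommand{\rcal}{\mathcal R}
\newcommand{\scal}{\mathcal S}
\newcommand{\tcal}{\mathcal T}
\newcommand{\wt}{\widetilde}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\begin{document}

\title[Airy law for the spectral form factor]{Airy law for the spectral form factor of free fermions and bosons}
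\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e_k$ and $h_k$ be the elementary and the complete symmetric polynomials in $n$ independent uniform phases. Their squared moduli describe the late time spectral form factor of $k$ free fermions and of $k$ free bosons. We prove that, for $k$ proportional to $n$, both $\log|e_k|/(\pi\sqrt n)$ and $\log|h_k|/(\pi\sqrt n)$ converge in law to the area of a Brownian excursion. We also prove that $n|e_k|$, divided by the maximum modulus of the generating polynomial, converges in law to a positive random variable independent of this area. This establishes two predictions of Martin, Majumdar and Foini and answers their question about bosons.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The spectral form factor of a Hamiltonian $H$ is the function $|\operatorname{Tr}e^{-itH}|^2$ of the time $t$. It is a standard measure of spectral correlations in quantum chaos \cite{Ber}. For a chaotic many-body system the trace is expected to be a complex Gaussian variable at late times, so that the logarithm of the form factor has fluctuations of order one \cite{CKKF}. Systems without interaction behave very differently. Consider $k$ free particles on $n$ levels with energies $\ep_1,\dots,\ep_n$. The traces of $e^{-itH}$ for fermions and for bosons are
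\begin{equation}\label{traces}
Z^F_k(t)=e_k\big(e^{-i\ep_1t},\dots,e^{-i\ep_nt}\big),\qquad
Z^B_k(t)=h_k\big(e^{-i\ep_1t},\dots,e^{-i\ep_nt}\big),
\end{equation}
where the symmetric polynomials $e_k$ and $h_k$ are defined by
\begin{equation}\label{gen}
\sum_{k\ge0}e_kw^k=\prod_{j=1}^n(1+z_jw),\qquad
\sum_{k\ge0}h_kw^k=\prod_{j=1}^n\frac1{1-z_jw}.
\end{equation}
If the energies are linearly independent over $\mathbb Q$, then the vector of phases in \eqref{traces} equidistributes on the torus. From now on we therefore take $z_1,\dots,z_n$ to be independent and uniform on the unit circle, and we put
\begin{equation*}
P(z)=\prod_{j=1}^n(z-z_j)=\sum_{k=0}^na_kz^k,\qquad \|P\|=\max_{|z|=1}|P(z)|.
\end{equation*}
Since $|a_k|=|e_{n-k}|=|e_k|$, the fermionic problem asks for the size of a given coefficient of a polynomial with independent unimodular roots.
\smallskip

The answer involves the \emph{Airy distribution}, which is the law of the area $\acal$ under a standard Brownian excursion. It is a continuous distribution on $(0,\infty)$. If $B$ is a standard Brownian bridge and $B_0=B-\int_0^1B$, then both $\max B_0$ and $-\min B_0$ have this law, see \cite{Ver,Dar,MC}.
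\smallskip

For real independent variables, limit theorems for $e_k$ with $k$ proportional to $n$ go back to M\'ori and Sz\'ekely \cite{MS} and Major \cite{Maj}. The method of \cite{Maj} evaluates Cauchy's integral at saddle points whose positions are deterministic to leading order. Rotation invariance rules out such points here. Lower bounds for symmetric polynomials of complex variables arise in work on the zeros of high derivatives \cite{MV,ANP,OR}, where an error $o(n)$ in the logarithm is acceptable. More is known about $\|P\|$. Tucci and Whiting \cite{TW} showed that $n^{-1/2}\log\|P\|$ converges in law to the supremum of a Gaussian process built from the Brownian bridge. This gives the size of the largest coefficient of $P$, but only an upper bound for a prescribed one.
\smallskip

Martin, Majumdar and Foini \cite{MMF} recently argued, on the basis of a nonrigorous Laplace approximation and of simulations, that $\log|e_k|/(\pi\sqrt n)$ is asymptotically Airy distributed. They further predicted that $n|e_k|/\|P\|$ has a limit law \cite[Supplemental Material, SII.C]{MMF}. They left open whether the Airy distribution also governs bosons. We settle these three questions. Below, $\Rightarrow$ denotes convergence in law.

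\begin{theo}\label{main}
There is a random continuous function $\Phi$ on $[0,1]$ with the following property. If $n\to\infty$ and $k/n\to\rho\in(0,1)$, then
\begin{equation*}
\left(\frac{\log|e_k|}{\pi\sqrt n},\ \frac{n|e_k|}{\|P\|}\right)\Rightarrow\big(\acal,\Phi(\rho)\big),
\end{equation*}
where $\acal$ is Airy distributed and independent of $\Phi$. For each $\rho\in(0,1)$ we have $\Phi(\rho)>0$ almost surely.
\end{theo}

\begin{theo}\label{main2}
If $n\to\infty$, $k/n\to\rho\in(0,1)$ and $k'/n\to\rho'\in(0,\infty)$, then
\begin{equation*}
\left(\frac{\log|e_k|}{\pi\sqrt n},\ \frac{\log|h_{k'}|}{\pi\sqrt n}\right)\Rightarrow\big(\max B_0,\,-\min B_0\big).
\end{equation*}
In particular, the Airy law holds for bosons at every positive density.
\end{theo}

Returning to the time variable, we obtain a statement about deterministic spectra.

\begin{cor}\label{main3}
For each $n$ let $\ep_1,\dots,\ep_n$ be linearly independent over $\mathbb Q$. Let $Z=Z_k^F$ with $k/n\to\rho\in(0,1)$, or $Z=Z^B_k$ with $k/n\to\rho\in(0,\infty)$. Then for every $y\in\R$,
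\begin{equation*}
\lim_{n\to\infty}\lim_{T\to\infty}\frac1T\,\Big|\big\{t\in[0,T]:\ \log|Z(t)|^2\le 2\pi\sqrt n\,y\big\}\Big|=\PP(\acal\le y).
\end{equation*}
\end{cor}

\begin{rem}
The picture in which the highest peak of $|P|$ dominates Cauchy's integral is due to \cite{MMF}, and the limit law of $n^{-1/2}\log\|P\|$, which we rederive along the way, is due to \cite{TW}. Three further facts are needed for Theorem \ref{main}. Only a tight number of peaks contribute to the integral. These peaks have comparable heights and alternating signs, yet they do not cancel. Finally, their total contribution has a limit law, although $\log|P|$ is not a Markov process. We obtain the law of $\Phi$ as the limit of a Cauchy sequence and have no closed formula for it. For bosons we determine the leading order only.
\end{rem}

In Section \ref{near} we study $P$ near its maximum by deleting and inserting zeros, and we show that Cauchy's integral is concentrated there. Section \ref{lower} rules out cancellation by means of an identity for the partial sums of $P$ and a sampling argument. Section \ref{brown} approximates $\log|P|$ by a Brownian bridge. In Section \ref{limit} we use this approximation to couple polynomials of different degrees, which yields Theorem \ref{main}. Theorem \ref{main2} is proved in Section \ref{bosons} and Corollary \ref{main3} in Section \ref{proofcor}. Two standard estimates are collected in the appendices.

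\section{Behavior of $P$ near its maximum}\label{near}

We assume $n\ge3$. The letters $c,C$ stand for positive constants which do not depend on $n$ or on the scales $r,R,s$ below. An event holds \emph{with high probability} (w.h.p.) if its probability is at least $1-Cn^{-c}$.

Let $\T=\R/n\Z$, and let $|x|$ be the distance from $x\in\T$ to $0$. An interval of length at least $n$ is understood as all of $\T$. A \emph{configuration} $\om$ is a finite family of points of $\T$. It has $|\om|$ points, of which $\om(I)$ lie in $I$. Put
\begin{equation*}
\la(x)=\log\Big|2\sin\frac{\pi x}n\Big|,\qquad g_\om(x)=\sum_{u\in\om}\la(x-u),\qquad M_\om=\max_\T g_\om .
\end{equation*}
A \emph{maximizer} of $\om$ is a point where $g_\om=M_\om$. The function $\la$ increases with $|x|$, its derivative is $\kappa_n(x)=\frac\pi n\cot\frac{\pi x}n$, and
\begin{equation}\label{sine}
4|x|/n\le e^{\la(x)}\le2\pi|x|/n .
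\end{equation}
Choosing real representatives of the points, we also define the entire function $f_\om(x)=\prod_{u\in\om}2\sin(\pi(x-u)/n)$, so that $|f_\om|=e^{g_\om}$ on $\R$.

\subsection{Deleting and inserting zeros}

\begin{lemma}\label{unique}
Let $\om$ consist of $m\ge1$ independent uniform points. Almost surely it has a unique maximizer $x^*$. For every rotation invariant event $\ecal$ and every arc $I$,
\begin{equation}\label{rot}
\PP(\ecal,\ x^*\in I)=\PP(\ecal)\,|I|/n .
\end{equation}
\end{lemma}

\begin{proof}
Fix all points but one, called $u$, and write $M(u)=M_\om$. The function $e^{M(u)}$ is positive and Lipschitz, so $M$ is differentiable at almost every $u$. Let $x$ be a maximizer for such a $u$. Then $v\mapsto M(v)-\la(x-v)$ has a minimum at $v=u$, whence $\kappa_n(x-u)=-M'(u)$. This determines $x$, since $\kappa_n$ is injective on $\T\setminus\{0\}$. Rotation invariance now gives \eqref{rot}.
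\end{proof}

Unless stated otherwise, $\om=\{x_1,\dots,x_n\}$ with $z_j=e^{2\pi ix_j/n}$, and we drop the subscript $\om$. Then $P(e^{2\pi ix/n})$ equals $e^{i\pi x}f(x)$ up to a unimodular constant, and $\|P\|=e^M$. Cauchy's formula becomes
\begin{equation}\label{cauchy}
\frac{n|a_k|}{\|P\|}=\Phi_\om\Big(\frac kn\Big),\qquad
\Phi_\om(\rho):=\left|\int_{x^*-n/2}^{x^*+n/2}e^{-M}f(x)\,e^{i\pi(1-2\rho)x}\,dx\right| .
\end{equation}
The function $\Phi_\om$ is unchanged when $\om$ is rotated. We write $\Phi_n$ for this random element of $C[0,1]$.

Formula \eqref{rot} holds for every number of points. We will exploit this together with the following deterministic lemma.

\begin{lemma}\label{del}
Let $L\ge1$, and let $\xi$ be a configuration with a maximizer in $[-L,L]$.
\begin{enumerate}
\item[(a)] If $\xi'$ arises from $\xi$ by deleting points in $[-L,L]$, then $\xi'$ has a maximizer in $[-3L,3L]$.
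\item[(b)] Let $|\xi|\le n$ and $m\ge1$. If $\xi'$ arises from $\xi$ by deleting $2m$ points in $[-L,L]$ and inserting at most $m$ points in $[-L,L]$, then $\xi'$ has a maximizer in $[-C_0L^2,C_0L^2]$, where $C_0=10800$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_0\in[-L,L]$ be a maximizer of $\xi$. If $|y|>3L$ and $|u|\le L$, then $\la(y-u)\ge\la(x_0-u)$. Hence in case (a) we have $g_{\xi'}(y)\le g_{\xi'}(x_0)$, as required.

In case (b) the function $f_\xi$ has exponential type at most $\pi$. Bernstein's inequality gives $|f_\xi'|\le\pi e^{M_\xi}$, so $g_\xi\ge M_\xi-\log2$ on the arc $J=\{|x-x_0|\le1/(2\pi)\}$. For any $u$, the average of $\log|x-u|$ over $x\in J$ is at least $-\log(2\pi e)$. If $u_1,\dots,u_p$ are the inserted points, we can therefore pick $x\in J$ with $\prod_j|x-u_j|\ge(2\pi e)^{-p}$. Let $|y|>C_0L^2$. By \eqref{sine},
\begin{equation*}
\prod_{j=1}^pe^{\la(y-u_j)-\la(x-u_j)}\le\prod_{j=1}^p\frac{\pi|y|}{|x-u_j|}\le(54|y|)^m ,
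\end{equation*}
while each deleted point $u$ satisfies $e^{\la(x-u)-\la(y-u)}\le10L/|y|$. Thus
\begin{equation*}
e^{g_{\xi'}(y)-g_{\xi'}(x)}\le2\,(5400L^2/|y|)^m\le1 .\qedhere
\end{equation*}
\end{proof}

\subsection{The zeros near $x^*$}

For $R\ge1$, let $\scal_R$ be the event that the points of $\om$ in $[x^*-R,x^*+R]$ have mutual distances at least $R^{-2}$. Let $\rcal_R$ be the event that
\begin{equation}\label{reg}
\big|\om(I)-|I|\big|\le R^{0.51}
\end{equation}
for all arcs $I\subset[x^*-R,x^*+R]$.

\begin{prop}\label{zeros}
We have $\PP(\scal_R^c)\le24/R$ and $\PP(\rcal_R^c)\le C\exp(-cR^{0.02})$.
\end{prop}

\begin{proof}
For $R>n/2$ the first estimate is a union bound over pairs. Let $R\le n/2$. On $\scal_R^c\cap\{|x^*|\le R\}$ there are two points in $[-2R,2R]$ at distance less than $R^{-2}$. By Lemma \ref{del}(a), the other $n-2$ points have a maximizer in $[-6R,6R]$. Applying \eqref{rot} with $n$ and with $n-2$ points gives
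\begin{equation*}
\PP(\scal_R^c)\,\frac{2R}n\le\frac{n^2}2\cdot\frac{4R}n\cdot\frac{2R^{-2}}n\cdot\frac{12R}n ,
\end{equation*}
which is the first estimate.

For the second we may assume that $R$ is large. Let $\Pi$ be the law of the Poisson process of intensity one on $\T$, and put
\begin{equation*}
p_n=\Pi(|\om|=n)=\max_m\Pi(|\om|=m)\ge cn^{-1/2}.
\end{equation*}
Then $\PP$ is $\Pi$ conditioned on $|\om|=n$. Let $\ecal$ be the event that \eqref{reg} fails for some arc $I\subset[-2R,2R]$. Chernoff's bound, summed over arcs with integer endpoints, gives $\Pi(\ecal)\le C\exp(-cR^{0.02})$. Set $L=R^3$. If $n\le8L$, then \eqref{rot} with $I=[-1,1]$ yields
\begin{equation}\label{top}
\PP(\rcal_R^c)\le n\,\Pi(\ecal)/p_n\le CR^9\,\Pi(\ecal).
\end{equation}

Now let $n>8L$. Put $A=[-L,L]\setminus[-2R,2R]$, and let $\xi$ be the part of $\om$ outside $[-2R,2R]$. Define
\begin{equation*}
\gcal=\big\{n-L\le|\xi|\le n,\ \ \xi(A)\ge|A|-4R^2,\ \ \xi\text{ has a maximizer in }[-L,L]\big\}.
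\end{equation*}
A configuration of $n$ points in $\rcal_R^c\cap\rcal_{2L}\cap\{|x^*|\le1\}$ belongs to $\ecal\cap\gcal$. Indeed, the first two conditions in $\gcal$ follow from $\rcal_{2L}$, and the third from Lemma \ref{del}(a). The events $\ecal$ and $\gcal$ are independent under $\Pi$, so
\begin{equation}\label{EG}
\PP(\rcal_R^c\cap\rcal_{2L})\le n\,\Pi(\ecal)\,\Pi(\gcal)/p_n .
\end{equation}

To estimate $\Pi(\gcal)$, let $m=\lceil8R\rceil$ and $\gcal'=\gcal\cap\{\om([-2R,2R])\le m\}$. By independence and Markov's inequality, $\Pi(\gcal')\ge\Pi(\gcal)/2$. Take $\om\in\gcal'$ and delete any $2m$ of its points in $A$. By Lemma \ref{del}(b), applied to $\xi$, the result lies in
\begin{equation*}
\hcal=\big\{\om:\ n-2L\le|\om|\le n,\ \ \om\text{ has a maximizer in }[-C_0L^2,C_0L^2]\big\}.
\end{equation*}
By the multivariate Mecke formula \cite[Chapter 4]{LP}, the expected number under $\Pi$ of ordered $2m$-tuples of distinct points in $A$ whose deletion leaves a configuration in $\hcal$ equals $|A|^{2m}\Pi(\hcal)$. Since $|A|\ge R^3$ and $2m\le R^2$, we conclude that
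\begin{equation*}
\Pi(\hcal)\ge\Big(\frac{|A|-5R^2}{|A|}\Big)^{2m}\Pi(\gcal')\ge c\,\Pi(\gcal).
\end{equation*}
On the other hand, conditioning on $|\om|$ and using Lemma \ref{unique}, we get $\Pi(\hcal)\le(2L+1)p_n\cdot2C_0L^2/n$. Inserting this into \eqref{EG},
\begin{equation*}
\PP(\rcal_R^c)\le\PP(\rcal_{2R^3}^c)+CR^9\exp(-cR^{0.02}).
\end{equation*}
We iterate $R\mapsto2R^3$ until \eqref{top} applies. Summing the errors proves the claim.
\end{proof}

\subsection{Decay away from $x^*$}

For $r\ge1$ define
\begin{equation*}
\lcal_r=\big\{g(y)\le M-|y-x^*|^{0.48}\ \text{ for all $y\in\T$ with }|y-x^*|\ge r\big\}.
\end{equation*}

\begin{prop}\label{decay}
We have $\PP(\lcal_r^c)\le Cr^{-0.01}$.
\end{prop}

\begin{proof}
We use a chain argument of the kind familiar from the Littlewood--Offord problem \cite{Erd}. Let $\tcal_s$ be the event that $g(y)\ge M-K$ for some $y$ with $20s\le|y-x^*|\le40s$, where $K=(40s)^{0.48}$. By Proposition \ref{zeros} and summation over $s=2^jr/20$, it suffices to prove
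\begin{equation}\label{tie}
\PP(\tcal_s\cap\rcal_{50s})\le Cs^{-0.01}
\end{equation}
for large $s\le n/40$.

Let $I=[0,s]$. If $\tcal_s$ occurs and $x^*\in I$, then $y$ lies in one of at most $84$ arcs $J=[js,(j+1)s]\subset[-42s,42s]$ whose distance from $I$ is at least $18s$. Fix such an arc, and put
\begin{equation*}
\Delta(\om)=\max_Ig_\om-\max_Jg_\om,\qquad
\ecal_J=\{\om\text{ has a maximizer in }I,\ 0\le\Delta(\om)\le K\}.
\end{equation*}
By \eqref{rot},
\begin{equation}\label{cover}
\PP(\tcal_s\cap\rcal_{50s})\le\frac ns\sum_J\PP(\ecal_J\cap\rcal_{50s}).
\end{equation}

Let $m=\lfloor s^{0.49}\rfloor$. Take, all independently, a configuration $\xi$ of $n-m$ uniform points of $\T$, uniform points $u_1,\dots,u_m$ of $I$, and uniform points $v_1,\dots,v_m$ of $J$. Define
\begin{equation*}
\om_j=\xi\cup\{v_1,\dots,v_j\}\cup\{u_{j+1},\dots,u_m\},\qquad0\le j\le m .
\end{equation*}
By \eqref{sine}, inserting a point in $J$ raises $\Delta$ by at least $\log(72/2\pi)>1$, and inserting a point in $I$ lowers it by at least as much. Hence $\Delta(\om_{j+1})\ge\Delta(\om_j)+2$, and at most $K+1$ of the $\om_j$ belong to $\ecal_J$. If one of them does, then $\xi$ has a maximizer in $[-126s,126s]$ by Lemma \ref{del}(a). Therefore
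\begin{equation}\label{chain}
\sum_{j=0}^m\PP(\om_j\in\ecal_J)\le(K+1)\,\frac{252s}n .
\end{equation}
Write $(a)_j=a(a-1)\cdots(a-j+1)$. Exchangeability of $x_1,\dots,x_n$ gives
\begin{equation*}
\EE\big[\mathbf 1_{\ecal_J}(\om)\,(\om(J))_j\,(\om(I))_{m-j}\big]
=(n)_m\Big(\frac sn\Big)^m\PP(\om_j\in\ecal_J)\le s^m\,\PP(\om_j\in\ecal_J).
\end{equation*}
On $\ecal_J\cap\rcal_{50s}$ the product of the two falling factorials is at least $(s-(50s)^{0.51}-m)^m\ge cs^m$. Thus every term in \eqref{chain} is at least $c\,\PP(\ecal_J\cap\rcal_{50s})$, and so $\PP(\ecal_J\cap\rcal_{50s})\le CKs/(mn)$. Together with \eqref{cover}, this proves \eqref{tie}.
\end{proof}

\section{Lower bound for $|e_k|$}\label{lower}

Proposition \ref{decay} shows that the integral in \eqref{cauchy} is bounded in probability. To see that it is not small, we compare $a_k$ with the partial sum
\begin{equation*}
S(z)=\sum_{m=0}^ka_mz^m .
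\end{equation*}

\begin{lemma}\label{anti}
For $1\le k\le n-1$ and $0<\ep<1$,
\begin{equation*}
\PP\Big(n|a_k|<\ep\max_j|S(z_j)|\Big)\le\ep .
\end{equation*}
\end{lemma}

\begin{proof}
Fix $j$ and write $P(z)/(z-z_j)=\sum_mq_mz^m$, with $q_{-1}=0$. The $q_m$ are independent of $z_j$, and $a_m=q_{m-1}-z_jq_m$. The sum $S(z_j)$ telescopes to $-q_kz_j^{k+1}$. Hence $n|a_k|<\ep|S(z_j)|$ means that $q_k\ne0$ and $|z_j-q_{k-1}/q_k|<\ep/n$. Given the other roots, this has probability at most $\ep/n$. Now sum over $j$.
\end{proof}

It remains to show that $S$ cannot be small at all roots of $P$. The reason is that $S$ and $P-S$ have the same modulus at these $n$ points, while each of them involves substantially fewer than $n$ frequencies. We make this precise with Beurling's method of weak limits for sampling sets \cite{Beu}.

\begin{prop}\label{nocancel}
For every $\gamma\in(0,1/2)$,
\begin{equation*}
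\lim_{\ep\to0}\ \limsup_{n\to\infty}\ \max_{\gamma n\le k\le(1-\gamma)n}\PP\big(\Phi_n(k/n)<\ep\big)=0 .
\end{equation*}
\end{prop}

\begin{proof}
Let $\gcal_r=\lcal_r\cap\bigcap_{j\ge0}(\rcal_{2^jr}\cap\scal_{2^jr})$. By Propositions \ref{zeros} and \ref{decay}, $\PP(\gcal_r^c)\le Cr^{-0.01}$. We claim that there is $\theta=\theta(r,\gamma)>0$ such that
\begin{equation}\label{sample}
\max_j|S(z_j)|\ge\theta\|P\|\quad\text{on }\gcal_r
\end{equation}
for all large $n$ and all $k\in[\gamma n,(1-\gamma)n]$. Given this, Lemma \ref{anti} bounds the probability in the proposition by $Cr^{-0.01}+\ep/\theta$, and we let $\ep\to0$ and then $r\to\infty$.

Suppose that the claim is false. Then along some sequence $n\to\infty$ there are admissible indices $k$ and configurations in $\gcal_r$ with $\max_j|S(z_j)|/\|P\|\to0$. With $z=e^{2\pi i(x^*+\zeta)/n}$, define
\begin{equation*}
U_n(\zeta)=e^{-\pi ik\zeta/n}\,\frac{S(z)}{\|P\|},\qquad
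V_n(\zeta)=e^{-\pi i(n+k)\zeta/n}\,\frac{P(z)-S(z)}{\|P\|}.
\end{equation*}
On $\lcal_r$ we have $\Phi_\om\le2r+C$, so \eqref{cauchy} gives $\sum_m|a_m|\le C_r\|P\|$. Thus $U_n$ and $V_n$ are bounded by $C_r$ on $\R$. They are exponential sums with frequencies of modulus at most $\pi(1-\gamma)$, so by the maximum principle
\begin{equation}\label{type}
|U_n(\zeta)|,\ |V_n(\zeta)|\le C_r\,e^{\pi(1-\gamma)|\operatorname{Im}\zeta|}.
\end{equation}
Along a subsequence they converge locally uniformly to entire functions $U$ and $V$ obeying \eqref{type}. Since $|U_n(0)|+|V_n(0)|\ge1$, one of the limits does not vanish at $0$. Let $N(t)$ be the number of its zeros in $|\zeta|\le t$.

Fix $t\ge r$. For $n>2t$, the interval $[-t,t]$ contains at least $2t-(2t)^{0.51}$ of the points $x_j-x^*$, and their mutual distances are at least $(2t)^{-2}$. At these points $|U_n|=|V_n|=|S(z_j)|/\|P\|$, which tends to zero. Hence $N(t)\ge2t-(2t)^{0.51}$. On the other hand, Jensen's formula and \eqref{type} give
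\begin{equation*}
\int_0^T\frac{N(t)}t\,dt\le2(1-\gamma)T+O(1).
\end{equation*}
For large $T$ this is a contradiction, and \eqref{sample} follows.
\end{proof}

\section{Brownian approximation of $\log|P|$}\label{brown}

For a function $\varphi$ on $\T$, let $\wt\varphi$ be its conjugate function. Conjugation sends constants to $0$, $\cos$ to $\sin$, and $\sin$ to $-\cos$. For H\"older continuous $\varphi$ it is given by
\begin{equation}\label{conj}
\wt\varphi(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\T\kappa_n(x-y)\varphi(y)\,dy .
\end{equation}
We denote the harmonic extension to height $s>0$ by
\begin{equation}\label{poisson}
\varphi(x;s)=\frac1\pi\int_\R\frac{\varphi(x+sy)}{1+y^2}\,dy .
\end{equation}
In particular, $g(x;s)=\log|P(e^{2\pi i(x+is)/n})|$. Since $|1-tw|^2\ge t|1-w|^2$ for $|w|=1$ and $0<t<1$, we have
\begin{equation}\label{height1}
g(x)-\pi\le g(x;1)\le M .
\end{equation}
Let $D$ be a periodic function with $D(y)-D(x)=\om((x,y])-(y-x)$. Up to an additive constant, $\pi D(x)=\sum_j\sum_{m\ge1}m^{-1}\sin(2\pi m(x-x_j)/n)$, whereas $\la(x)=-\sum_{m\ge1}m^{-1}\cos(2\pi mx/n)$. Therefore
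\begin{equation}\label{gD}
g=\pi\wt D .
\end{equation}

By a \emph{centered bridge} on $\T$ we mean a process with the law of $\sqrt nB_0(x/n)$. It has the expansion
\begin{equation*}
W(x)=\sqrt n\sum_{m\ge1}\frac{\eta_m\cos(2\pi mx/n)+\eta'_m\sin(2\pi mx/n)}{\sqrt2\,\pi m}
\end{equation*}
with independent standard normal $\eta_m,\eta_m'$. Hence $W$ is stationary, and $-W$ and $\wt W$ are centered bridges as well. Chernoff's bound, the Gaussian maximal inequality and a union bound show that w.h.p.
\begin{equation}\label{modulus}
|D(x)-D(y)|,\ |W(x)-W(y)|\le C\sqrt{|x-y|+1}\,\log n\quad\text{for all }x,y\in\T .
\end{equation}

We now build a configuration from $W$ by a local rule. Let $\ell$ be an integer with $\frac12n^{3/4}\le\ell\le n^{3/4}$, and let $d=\lfloor n/\ell\rfloor$. Divide $[0,n)$ into $d-1$ consecutive cells of length $\ell$ and a last cell of length less than $2\ell$. For $j<d$, let $N_j$ be $\ell$ plus the integer nearest to the increment of $W$ over the $j$th cell, and let $N_d=n-\sum_{j<d}N_j$. Place $N_j$ independent uniform points in the $j$th cell, and call the resulting configuration $\Omega(W)$. If some $N_j$ is negative, take $n$ independent uniform points of $\T$ instead.

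In Appendix \ref{appA} we show that the law of $\Omega(W)$ is within $Cn^{-1/10}$ of the law of $\om$ in total variation. We may therefore take $\om=\Omega(W)$, at the price of an error $Cn^{-1/10}$ in every probability. This affects neither statements that hold w.h.p.\ nor limit laws.

\begin{lemma}\label{approx}
Let $\om=\Omega(W)$. Then w.h.p.
\begin{equation}\label{gW}
\big|g(x;s)-\pi\wt W(x)\big|\le Cn^{0.38}\qquad\text{for all }x\in\T,\ 1\le s\le\ell,
\end{equation}
and $|M-\pi\max\wt W|\le Cn^{0.38}$.
\end{lemma}

\begin{proof}
On the endpoints of the cells, $D-W$ is constant up to a rounding error of at most $d$. By \eqref{modulus}, it is constant up to $C\sqrt\ell\log n$ on all of $\T$. The conjugate Poisson kernel at height $s\ge1$ has $L^1$ norm at most $C\log n$. So \eqref{gD} gives $|g(x;s)-\pi\wt W(x;s)|\le C\sqrt\ell\log^2n$. Moreover, \eqref{poisson} and the bound \eqref{modulus} for $\wt W$ give $|\wt W(x;s)-\wt W(x)|\le C\sqrt s\log n$. This proves \eqref{gW}. The last assertion follows from \eqref{height1}.
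\end{proof}

\section{Large $n$ limit of $\Phi_n$}\label{limit}

We compare two circles, of lengths $n_1=n$ and $n_2\in[n,2n]$. An index $\nu\in\{1,2\}$ indicates the circle to which an object belongs. We assume that $n$ is large, and on both circles we use the parameters
\begin{equation*}
r=n^{0.1},\qquad\ell=\lfloor n^{0.75}\rfloor,\qquad b=n^{0.85},\qquad K=n^{0.95},\qquad\de=n^{-0.03}.
\end{equation*}

\begin{prop}\label{couple}
There is a coupling of $\om_1=\Omega(W_1)$, $\om_2=\Omega(W_2)$ and an Airy distributed variable $\acal$ such that
\begin{enumerate}
\item[(i)] $\acal$ is independent of $\om_2$, and $M_1/(\pi\sqrt n)-\acal\to0$ in probability;
\item[(ii)] $\max_{[0,1]}|\Phi_{\om_1}-\Phi_{\om_2}|\le Cn^{-1/5}$ w.h.p.
\end{enumerate}
\end{prop}

The proof occupies the next two subsections.

\subsection{Construction of the coupling}

We need two classical facts. A Brownian bridge, read cyclically from its minimum and with the minimum value subtracted, is a Brownian excursion \cite{Ver}. A Brownian excursion has the law of the modulus of a three-dimensional Brownian bridge \cite[Chapter XII]{RY}.

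Let $\beta_\nu$ be a three-dimensional Brownian bridge on $\R/n_\nu\Z$ with $\beta_\nu(0)=0$. Put $X_\nu=|\beta_\nu|$, and let $\overline X_\nu$ be the average of $X_\nu$ over the circle. Let $\tau_\nu$ be a uniform point and $Z_\nu$ a centered bridge, with $\beta_\nu,\tau_\nu,Z_\nu$ independent. By stationarity, the position of the maximum of a centered bridge is uniform and independent of the path seen from it. Hence $\overline X_\nu-X_\nu(\cdot-\tau_\nu)$ is a centered bridge, and so is $\wt X_\nu(\cdot-\tau_\nu)$. We can thus define a centered bridge $W_\nu$ by
\begin{equation}\label{Wdef}
W_\nu(\tau_\nu+x)=\sqrt{1-\de^2}\,\wt X_\nu(x)+\de Z_\nu(x).
\end{equation}
Its conjugate is
\begin{equation}\label{Wconj}
\wt W_\nu(\tau_\nu+x)=\sqrt{1-\de^2}\,\big(\overline X_\nu-X_\nu(x)\big)+\de\wt Z_\nu(x).
\end{equation}

We will use the following observation twice. On an arc of length $a\le n/2$, the increments of a Brownian bridge of duration $n_\nu$ are within $Ca/n$ in total variation of those of a Brownian motion. Indeed, both consist of a bridge of duration $a$ and an independent Gaussian total increment, whose variance is $a(1-a/n_\nu)$ in one case and $a$ in the other.
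\smallskip

\emph{Step 1: the centers.} With probability $1-O(b/n)$, the point $\tau_\nu$ lies in a cell at distance more than $b$ from the last cell. Given this, $\tau_\nu$ is uniform modulo $\ell$. We couple $\tau_1$ and $\tau_2$ so that w.h.p.\ both have this property and $\tau_1\equiv\tau_2\pmod\ell$. Then the two partitions into cells, seen from $\tau_1$ and $\tau_2$, agree on $[-b,b]$.
\smallskip

\emph{Step 2: the excursions.} Independently of Step 1, we couple $\beta_2$ with the restriction of $\beta_1$ to $[-K,K]$, so that $\beta_1=\beta_2$ on $[-K,K]$ with probability $1-O(K/n)$. Let $\hat\beta$ be a standard three-dimensional bridge on $[0,1]$, independent of everything so far. On $[K,n-K]$ we let $\beta_1(x)$ be the linear interpolation of its two boundary values plus $\sqrt{n-2K}\,\hat\beta((x-K)/(n-2K))$. This gives $\beta_1$ the correct law. Put $\acal=\int_0^1|\hat\beta|$. Since $K/n\to0$,
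\begin{equation}\label{area}
\overline X_1/\sqrt n-\acal\to0\quad\text{in probability}.
\end{equation}

\emph{Step 3: the noise.} Suppose that $X_1=X_2$ on $[-K,K]$, and let $\psi=\wt X_1-\wt X_2$. We have
\begin{equation}\label{kappa}
\big|\kappa_{n_\nu}'(t)\big|\le\frac C{|t|^2},\qquad
\big|(\kappa_{n_1}-\kappa_{n_2})'(t)\big|\le\frac C{n^2},
\end{equation}
where the first bound holds on the whole circle and the second for real $|t|\le n/2$. By \eqref{conj}, the function $\psi$ is smooth on $[-b,b]$, and there
\begin{equation*}
|\psi'|\le\Xi:=\frac C{n^2}\int_{-K}^KX_1(y)\,dy+C\sum_{\nu=1}^2\int_{K<|y|\le n_\nu/2}\frac{X_\nu(y)}{y^2}\,dy .
\end{equation*}
Since $\EE X_\nu(y)\le\sqrt{3|y|}$, we have $\EE\,\Xi\le CK^{-1/2}$.

Now condition on all the variables of Steps 1 and 2. By the Cameron--Martin formula, adding $\de^{-1}\sqrt{1-\de^2}\,\psi$ to a Brownian motion on $[-b,b]$ changes the law of its increments by at most $\de^{-1}\sqrt{2b}\,\Xi$ in total variation. So we can couple $Z_1$ and $Z_2$, each conditionally a centered bridge, in such a way that the two processes \eqref{Wdef} have the same increments on $[-b,b]$, except with conditional probability $Cb/n+C\de^{-1}\sqrt b\,\Xi$. The expectation of this bound is at most $Cn^{-0.02}$. If Step 2 has failed, we take $Z_1$ and $Z_2$ independent.
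\smallskip

\emph{Step 4: the points.} We place the points of $\Omega(W_2)$ using fresh randomness. If Steps 1--3 have succeeded, then corresponding cells inside $\tau_1+[-b,b]$ and $\tau_2+[-b,b]$ receive the same number of points. In these cells we give the points of $\Omega(W_1)$ the same relative positions as those of $\Omega(W_2)$. All other points are placed independently. (Nothing is copied on the negligible event that some $N_j$ is negative.)
\smallskip

Both configurations have the required laws, and $\om_2$ is independent of $\hat\beta$. By Lemma \ref{approx} and \eqref{Wconj}, $(M_1-\pi\overline X_1)/\sqrt n\to0$ in probability. Together with \eqref{area}, this proves part (i) of Proposition \ref{couple}.

\subsection{Comparison of the two integrals}

We rotate the circles so that $\tau_1=\tau_2=0$. The following hold w.h.p., and we assume them for the rest of this subsection:
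\begin{itemize}
\item $\om_1$ and $\om_2$ coincide on $[-b/2,b/2]$;
\item both configurations belong to $\lcal_r$ and satisfy \eqref{gW};
\item $D_\nu$ and $\wt Z_\nu$ obey the bound \eqref{modulus}.
\end{itemize}

We first show that
\begin{equation}\label{loc1}
|x_\nu^*|\le n^{0.8},\qquad\nu=1,2.
\end{equation}
Suppose that $t=|x_\nu^*|>n^{0.8}$. The measure in \eqref{poisson} gives mass $1/2$ to $[-1,1]$, so $\lcal_r$ implies $g_\nu(0;1)\le M_\nu-\frac12(t-1)^{0.48}$. On the other hand, $X_\nu\ge0=X_\nu(0)$. Hence \eqref{height1}, \eqref{gW} and \eqref{Wconj} give
\begin{equation*}
M_\nu-g_\nu(0;1)\le\pi\big(\wt W_\nu(x^*_\nu)-\wt W_\nu(0)\big)+Cn^{0.38}\le C\de\sqrt t\log n+Cn^{0.38}.
\end{equation*}
For $n^{0.8}<t\le n$ the right hand side is at most $C(n^{-0.01}\log n+n^{-0.004})\,t^{0.48}$. This contradiction proves \eqref{loc1}.

Next let $\varphi=g_2-g_1$. The two configurations have the same points in $[-b/2,b/2]$, so $\varphi$ extends smoothly to $[-b/4,b/4]$, and $f_2=\pm e^\varphi f_1$ there with a fixed sign. We claim that
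\begin{equation}\label{slope}
|\varphi'(x)|\le n^{-0.42},\qquad|x|\le b/4 .
\end{equation}
Normalize $D_\nu(0)=0$. Since $\kappa_{n_\nu}$ has principal value integral zero, away from the zeros we have
\begin{equation*}
g_\nu'(x)=\mathrm{p.v.}\!\int\kappa_{n_\nu}(x-y)\,dD_\nu(y).
\end{equation*}
We split the integral at $|y|=b/2$ and integrate by parts, using \eqref{modulus} and \eqref{kappa}. On $|y|\le b/2$ we have $D_1=D_2$, and $\kappa_{n_1}-\kappa_{n_2}$ vanishes at $0$. This range therefore contributes at most $Cn^{-2}b^{3/2}\log n$ to $|\varphi'|$. The rest of each circle contributes at most
\begin{equation*}
\frac{C\sqrt b\log n}b+C\int_{b/2}^\infty\frac{\sqrt y\log n}{y^2}\,dy\le Cn^{-0.425}\log n .
\end{equation*}
This proves \eqref{slope}.

Now let $t=|x_1^*-x_2^*|$, so that $t\le2n^{0.8}$. From $g_2(x_2^*)\ge g_2(x_1^*)$ and \eqref{slope} we get $g_1(x_2^*)\ge M_1-n^{-0.42}t$. If $t\ge r$, then $\lcal_r$ would force $t^{0.52}\ge n^{0.42}$, whereas $t^{0.52}\le2n^{0.416}$. Hence $t<r$.

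The interval $J=[x_1^*-2r,x_1^*+2r]$ therefore contains the $r$-neighborhoods of both maximizers. By \eqref{slope}, the oscillation of $\varphi$ on $J$ is at most $4rn^{-0.42}$. Both maxima are attained in $J$, so $|\varphi-(M_2-M_1)|\le4rn^{-0.42}$ on $J$. Consequently
\begin{equation*}
\big|e^{-M_2}f_2\mp e^{-M_1}f_1\big|\le Crn^{-0.42}\quad\text{on }J .
\end{equation*}
Outside $J$, both integrands in \eqref{cauchy} have modulus at most $\exp(-r^{0.48})$. Thus
\begin{equation*}
\max_{[0,1]}|\Phi_{\om_1}-\Phi_{\om_2}|\le Cr^2n^{-0.42}+3n\exp(-r^{0.48})\le Cn^{-1/5},
\end{equation*}
and Proposition \ref{couple} is proved.\qed

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{couple}(ii), the laws of $\Phi_n$ and $\Phi_{n_2}$ on $C[0,1]$ are at Prokhorov distance at most $Cn^{-c}$ whenever $n\le n_2\le2n$. These bounds are summable along powers of two, so the laws form a Cauchy sequence. Since $C[0,1]$ is complete and separable, $\Phi_n\Rightarrow\Phi$ for some random continuous function $\Phi$.

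Applying both parts of Proposition \ref{couple} with $n_2=n$, we find that
\begin{equation*}
\Big(\frac M{\pi\sqrt n},\ \Phi_n\Big)\Rightarrow(\acal,\Phi),
\end{equation*}
with independent components. If $k/n\to\rho\in(0,1)$, then $\Phi_n(k/n)\Rightarrow\Phi(\rho)$, jointly with the first component. Since $\PP(\Phi(\rho)<\ep)\le\liminf_n\PP(\Phi_n(k/n)<\ep)$, Proposition \ref{nocancel} shows that $\Phi(\rho)>0$ almost surely. Finally, \eqref{cauchy} reads
\begin{equation}\label{expansion}
\log|e_k|=M-\log n+\log\Phi_n(k/n),
\end{equation}
and the last term is tight. Theorem \ref{main} follows.\qed

\section{Large $n$ behavior of $|h_k|$}\label{bosons}

In this section we write $k$ for $k'$. Thus $k/n\to\rho'\in(0,\infty)$, and constants may depend on $\rho'$. Put
\begin{equation*}
V(s)=-\min_xg(x;s).
\end{equation*}
The second generating function in \eqref{gen} has modulus $1/|P(\bar w)|$, so its maximum modulus on $|w|=e^{-2\pi s/n}$ is $e^{V(s)}$. Cauchy's inequality gives
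\begin{equation}\label{hup}
|h_m|\le e^{V(1)+2\pi m/n},\qquad m\ge0 .
\end{equation}
For a matching lower bound we introduce the polynomial
\begin{equation*}
Q(w)=h_{k-1}(z_1,\dots,z_n,w)=\sum_{m=0}^{k-1}h_m\,w^{k-1-m}.
\end{equation*}
Its maximum modulus on the unit circle satisfies $\|Q\|\ge\max_{m<k}|h_m|$.

\begin{prop}\label{hQ}
We have $|h_k|\ge e^{-C\log^2n}\,\|Q\|$ w.h.p.
\end{prop}

\begin{proof}
Let $H_j(w)$ be the polynomial obtained from $h_k$ by substituting $w$ for $z_j$. It is monic of degree $k$ and independent of $z_j$. From \eqref{gen} and the identity
\begin{equation*}
\frac1{1-wt}-\frac1{1-z_jt}=\frac{(w-z_j)\,t}{(1-wt)(1-z_jt)}
\end{equation*}
we obtain
\begin{equation}\label{HQ}
H_j(w)=h_k+(w-z_j)\,Q(w),
\end{equation}
with the same polynomial $Q$ for all $j$.

Write $w(\zeta)=e^{2\pi i\zeta/n}$ and $R=3\log n$. We may assume the following two properties, each of which holds w.h.p. First, every arc of $\T$ of length $R$ contains one of the $x_j$. This fails with probability at most $n(1-R/n)^{n-1}$. Second, for every $j$, the point $x_j$ is at distance at least $n^{-2}$ from all complex zeros of $\zeta\mapsto H_j(w(\zeta))$. There are at most $k$ such zeros modulo $n$, and they are independent of $x_j$. So this fails with probability at most $2kn^{-2}$.

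Let $y\in\R$ satisfy $|Q(w(y))|=\|Q\|$, and choose $j$ and a representative $x_j$ with $|x_j-y|\le R$. By Bernstein's inequality, $|Q(w(x))|\ge\|Q\|/2$ for $|x-y|\le n/(4\pi k)$. Hence there is a real $x_0$ with
\begin{equation*}
|x_0-x_j|\le2R,\qquad\big|(w(x_0)-z_j)\,Q(w(x_0))\big|\ge c\|Q\|/n .
\end{equation*}
If $|h_k|\ge n^{-2}\|Q\|$, there is nothing to prove. Otherwise \eqref{HQ} gives $|H_j(w(x_0))|\ge c\|Q\|/n$ and $\|H_j\|\le3\|Q\|$. The entire function
\begin{equation*}
F(\zeta)=\frac{H_j(w(x_0+\zeta))}{H_j(w(x_0))}
\end{equation*}
then satisfies $F(0)=1$ and
\begin{equation*}
|F(\zeta)|\le Cn\,e^{2\pi k|\operatorname{Im}\zeta|/n}\le e^{CR},\qquad|\zeta|\le8R .
\end{equation*}
The point $\zeta_0=x_j-x_0$ has modulus at most $2R$ and is at distance at least $n^{-2}$ from the zeros of $F$. Lemma \ref{minmod} yields $|F(\zeta_0)|\ge e^{-C\log^2n}$. Since $h_k=H_j(z_j)=F(\zeta_0)H_j(w(x_0))$, the proposition follows.
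\end{proof}

We can now prove Theorem \ref{main2}. Take $\om=\Omega(W)$ and $s=n^{0.4}$. By \eqref{gW}, w.h.p.\ both $V(1)$ and $V(s)$ equal $-\pi\min\wt W+O(n^{0.38})$. Using \eqref{hup} for $m\ge k$, we get
\begin{equation*}
e^{V(s)}\le\sum_{m\ge0}|h_m|\,e^{-2\pi ms/n}\le k\|Q\|+Cn\,e^{V(1)-2\pi k(s-1)/n}.
\end{equation*}
The last term is at most $\frac12e^{V(s)}$ for large $n$, because $k(s-1)/n\ge cn^{0.4}$. Hence $\|Q\|\ge e^{V(s)}/(2k)$. Combining this with Proposition \ref{hQ} and \eqref{hup}, we conclude that w.h.p.
\begin{equation*}
\log|h_k|=-\pi\min\wt W+O(n^{0.38}).
\end{equation*}
By \eqref{expansion} and Lemma \ref{approx}, the first component in Theorem \ref{main2} differs from $\max\wt W/\sqrt n$ by a term which tends to zero in probability. Since $\wt W(n\,\cdot)/\sqrt n$ has the law of $B_0$, the theorem is proved.\qed

\section{Proof of Corollary \ref{main3}}\label{proofcor}

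Fix a large $n$, and let $p$ be $e_k$ or $h_k$. It is a sum of $N>1$ distinct monomials. The real analytic function $|p|^2$ on the torus has mean $N$ and takes the value $N^2$, so it is not constant, and its level sets have measure zero. By the Kronecker--Weyl theorem, the curve $t\mapsto(e^{-i\ep_1t},\dots,e^{-i\ep_nt})$ is equidistributed. The inner limit in the corollary therefore exists and equals
\begin{equation*}
\PP\big(\log|p(z_1,\dots,z_n)|\le\pi\sqrt n\,y\big).
\end{equation*}
The Airy distribution has no atoms, so this tends to $\PP(\acal\le y)$ by Theorems \ref{main} and \ref{main2}.\qed

\appendix

\section{Normal approximation of the cell counts}\label{appA}

We prove the total variation bound used in Section \ref{brown}. Sharper estimates of this type are in \cite{Car}. Given the numbers of points in the cells, $\om$ and $\Omega(W)$ have the same law, so it suffices to compare these numbers.

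Let $\ell_1,\dots,\ell_d$ be the lengths of the cells. The increments of $W$ over the first $d-1$ cells have the joint density
\begin{equation*}
\phi(y)=\sqrt{2\pi n}\,\prod_{j=1}^d\frac{e^{-y_j^2/(2\ell_j)}}{\sqrt{2\pi\ell_j}},\qquad y_d:=-\sum_{j<d}y_j .
\end{equation*}
Let $m_1,\dots,m_d$ be integers with sum zero and $\max_j|m_j|\le\sqrt\ell\log n$. By Stirling's formula, the probability that $\om$ has $\ell_j+m_j$ points in the $j$th cell for every $j$ is
\begin{equation*}
\frac{n!\,e^n}{n^n}\prod_{j=1}^d\frac{e^{-\ell_j}\ell_j^{\ell_j+m_j}}{(\ell_j+m_j)!}
=\phi(m)\exp\big(O(d\ell^{-1/2}\log^3n)\big).
\end{equation*}
The probability that $N_j=\ell_j+m_j$ for every $j$ is the integral of $\phi$ over the unit cube centered at $(m_1,\dots,m_{d-1})$. On this cube $|y_d-m_d|\le d$, and so
\begin{equation*}
\phi(y)=\phi(m)\exp\big(O(d\ell^{-1/2}\log n+d^2/\ell)\big).
\end{equation*}
Since $d\ell^{-1/2}\le Cn^{-1/8}$, the ratio of the two probabilities is $1+O(n^{-1/10})$. By Chernoff's bound, the vectors $m$ under consideration carry mass $1-O(1/n)$ for $\om$. The total variation distance is therefore $O(n^{-1/10})$.

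\section{A minimum modulus estimate}\label{appB}

The following is a simple form of a classical bound, see \cite[Lecture 11]{Lev}.

\begin{lemma}\label{minmod}
Let $F$ be entire, with $F(0)=1$ and $|F|\le e^A$ on $|\zeta|\le8R$. Let $0<\ep\le R$. If $|\zeta_0|\le2R$ and $\zeta_0$ is at distance at least $\ep$ from the zeros of $F$, then
\begin{equation*}
|F(\zeta_0)|\ge e^{-2A}\Big(\frac\ep{8R}\Big)^{A/\log2}.
\end{equation*}
\end{lemma}

\begin{proof}
By Jensen's formula, $F$ has at most $A/\log2$ zeros in the disc $|\zeta|<4R$. Write $F=F_0F_1$, where $F_0$ is the Blaschke product for this disc formed with these zeros. Each factor of $F_0$ has modulus at least $\ep/(8R)$ at $\zeta_0$. The function $A-\log|F_1|$ is harmonic and nonnegative in the disc, and it is at most $A$ at the origin. By Harnack's inequality it is at most $3A$ at $\zeta_0$.
\end{proof}

\end{document}
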